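\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.95in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Sid}{Sid}
\DeclareMathOperator{\tr}{tr}

\title{Sidon subsystems and tensor powers of $\psi_2$ orthonormal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that an orthonormal system of $n$ functions with the $\psi_2$ property (1) has a subsystem of size $(1-\epsilon)n$ with Sidon constant $O(1/\epsilon)$, (2) splits into two subsystems with Sidon constant $O(\sqrt{\log n})$, and (3) controls Gaussian averages in every normed space up to a factor $O(\sqrt{\log n})$. All three bounds are optimal, and a uniformly bounded $\psi_2$ system need not be a finite union of Sidon systems. We also show that the three-fold tensor of a uniformly bounded Rademacher-Sidon system is Sidon, while the two-fold tensor may fail to be Sidon even for a union of two Sidon systems. This answers the remaining questions of Bourgain and Lewko and two questions of Pisier.
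\end{abstract}

\section{Introduction}

Consider an orthonormal system (OS) $\{\phi_j\}$ of complex-valued functions on a probability space. For a set of indices $A$, let $\Sid(A)$ be the least $K$ such that
\[
\sum_{j\in A}|a_j|\le K\Big\|\sum_{j\in A}a_j\phi_j\Big\|_{L^\infty}
\]
for all finitely supported complex coefficients. The subsystem is \emph{Sidon} if $\Sid(A)<\infty$. Orthonormality always gives $\Sid(A)\le |A|^{1/2}$. The system is \emph{Rademacher-Sidon} with constant $\gamma>0$ if $\E\|\sum r_ja_j\phi_j\|_{L^\infty}\ge\gamma\sum|a_j|$, where the $r_j$ are independent random signs. It is $\psi_2(C)$ if $\|\sum a_j\phi_j\|_{\psi_2}\le C(\sum|a_j|^2)^{1/2}$, where $\|\cdot\|_{\psi_2}$ is the Orlicz norm of $e^{|x|^2}-1$. Its $k$-fold tensor is the system $\{\phi_j(x_1)\cdots\phi_j(x_k)\}$ on the product space.

For characters of a compact abelian group these three properties coincide, by theorems of Rudin, Rider and Pisier. Bourgain and Lewko \cite{BL} studied general uniformly bounded systems. They found a $\psi_2$ system that is not Sidon. They also proved that a uniformly bounded $\psi_2$ system is Rademacher-Sidon, has a Sidon five-fold tensor, and contains a Sidon subsystem of some fixed positive proportion. Pisier \cite{P1} lowered five to two. He also proved that the four-fold tensor of a uniformly bounded Rademacher-Sidon OS is Sidon. In \cite{P2} he gave a bounded orthonormal martingale difference sequence of length $n$ with Sidon constant of order $\sqrt n$. This left the following questions from the list in \cite{BL}.

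\begin{problem}\label{pr}
\begin{enumerate}
\item[(a)] Does a uniformly bounded $\psi_2$ OS of size $n$ have a subsystem of size $(1-\epsilon)n$ whose Sidon constant is bounded independently of $n$?
\item[(b)] Must a uniformly bounded $\psi_2$ OS be a finite union of Sidon systems?
\item[(c)] If unit vectors in a Banach space satisfy $\E\|\sum r_j\lambda_jx_j\|\ge\gamma\sum|\lambda_j|$ for all scalars, can they be split into $O_\gamma(1)$ families, each $O_\gamma(1)$-equivalent to an $\ell^1$ basis?
\item[(d)] Do averages over a uniformly bounded $\psi_2$ OS dominate Rademacher averages in every normed space?
\item[(e)] For a uniformly bounded Rademacher-Sidon OS, is the two-fold or three-fold tensor Sidon?
\end{enumerate}
\end{problem}

Pisier \cite{P2} also asked (b) for martingale differences, where he expected a counterexample, and (e) for the union of two mutually orthogonal Sidon systems. We answer all of these questions.

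Our first result raises the proportion in the theorem of Bourgain and Lewko to $1-\epsilon$, with the best possible constant and without assuming uniform boundedness.

\begin{theorem}\label{t:large}
Let $\phi_1,\dots,\phi_n$ be a $\psi_2(C)$ OS and let $0<\epsilon\le1/2$. There is $A\subseteq[n]$ with $|A|\ge(1-\epsilon)n$ and
\[
\Sid(A)\lesssim_C\min(\epsilon^{-1},\sqrt n).
\]
For all $n$ and $\epsilon$ this order is optimal, even for systems bounded by $\sqrt2$.
\end{theorem}

With two subsystems, the omitted proportion becomes much smaller.

\begin{theorem}\label{t:two}
There are $K_0,c>0$, depending only on $C$, with the following property. If $\phi_1,\dots,\phi_n$ is a $\psi_2(C)$ OS and $K\ge K_0$, then there are disjoint sets $A_1,A_2\subseteq[n]$ with
\[
\Sid(A_1),\Sid(A_2)\le K,\qquad n-|A_1|-|A_2|\le e^{-cK^2}n .
\]
Consequently, for each $m\ge2$ the system can be partitioned into $m$ subsystems with Sidon constants $\lesssim_C1+\sqrt{(\log n)/m}$.
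\end{theorem}

Thus one cut lowers the worst Sidon constant from $\sqrt n$ to $\sqrt{\log n}$. No fixed number of further cuts improves this order.

\begin{theorem}\label{t:tree}
For all $m,n\ge2$ there is an orthonormal martingale difference sequence of length $n$, bounded by $\sqrt2$, such that every partition into $m$ subsystems has a part $A$ with
\[
\Sid(A)\gtrsim\frac1{\log m}\sqrt{\frac{\log n}{m}} .
\]
There is also an infinite orthonormal martingale difference sequence, bounded by $\sqrt2$, that is not a finite union of Sidon systems. These systems are $\psi_2(C)$ with an absolute constant $C$.
\end{theorem}

The same construction shows that the exponent $K^2$ in Theorem \ref{t:two} is optimal, and it answers (c) in the negative.

Next we determine the exact loss in (d). Talagrand's comparison theorem \cite{T} bounds $\psi_2$ averages by Gaussian averages; see \cite{vH} for its convex order form. We prove a converse.

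\begin{theorem}\label{t:ave}
Let $\phi_1,\dots,\phi_n$ be a $\psi_2(C)$ OS with $n\ge2$, and let $g_j$ be independent standard Gaussians. For all $x_1,\dots,x_n$ in a complex normed space,
\[
\E\Big\|\sum g_jx_j\Big\|\lesssim_C\sqrt{\log n}\;\E\Big\|\sum\phi_jx_j\Big\| .
\]
The factor $\sqrt{\log n}$ is optimal, even if the system is bounded by $\sqrt2$ and the $g_j$ are replaced by random signs.
\end{theorem}

Finally, the answer to (e) is that exactly three factors are needed.

\begin{theorem}\label{t:tensor}
\begin{enumerate}
\item[(i)] If an OS is bounded by $B$ and is Rademacher-Sidon with constant $\gamma$, then its three-fold tensor has Sidon constant at most $32(B/\gamma)^4$.
\item[(ii)] There is a real OS, bounded by $11$, which is the union of two Sidon systems (and hence is Rademacher-Sidon) but whose two-fold tensor is not Sidon.
\end{enumerate}
\end{theorem}

The upper bounds in Theorems \ref{t:large}, \ref{t:two} and \ref{t:ave} all come from one proposition.

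\begin{proposition}\label{p:main}
Let $X$ be a symmetric random vector in $\R^N$ with identity covariance, and suppose that $\E e^{\ip Xu}\le e^{L^2|u|^2/2}$ for all $u$, where $L\ge1$. Let $\K$ be the closed convex hull of the support of $X$. There are a bounded random vector $M$ and a random symmetric matrix $0\le Q\le I$ such that
\begin{enumerate}
\item[(i)] $M\in\K$ almost surely, and $\E\|M\|\le\E\|X\|$ for every seminorm;
\item[(ii)] $\E\exp\big(i\ip uM+\tfrac12\ip{Qu}u\big)=1$ for every $u\in\R^N$;
\item[(iii)] $\E Q\ge c_0I$, where $c_0\in(0,1]$ depends only on $L$.
\end{enumerate}
\end{proposition}

Here $M$ is the final value of a martingale and $Q$ is its quadratic variation.

Given a $\psi_2(C)$ OS, we will always take
\[
X=\sqrt2\,\zeta\,(\phi_1,\dots,\phi_n)\in\C^n=\R^N,\qquad N=2n,
\]
where $\zeta$ is independent of the system and uniform on the unit circle. Since $\ip X\lambda=\sqrt2\,\Re(\zeta\sum\bar\lambda_j\phi_j)$, the hypotheses hold with $L\lesssim C$. The set $\K$ contains the Euclidean unit ball, because $\|\ip X\lambda\|_{L^\infty}\ge|\lambda|$.

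Call $H\subseteq[N]$ \emph{$t$-separated} if for every $\sigma\in\{\pm1\}^H$ there are $y,y'\in\K$ with $\sigma_i(y_i-y_i')\ge t$ for all $i\in H$. If such an $H$ contains both real coordinates of every $j\in A$, then
\begin{equation}\label{e:sep}
\Sid(A)\le2\sqrt2/t .
\end{equation}
Indeed, for $\lambda$ supported on $A$, let $\sigma$ be the signs of its real coordinates. Then $t\sum|\lambda_j|\le\ip{y-y'}\lambda\le2\sqrt2\|\sum\bar\lambda_j\phi_j\|_{L^\infty}$.

Our proofs do not use majorizing measures, but they borrow several other ideas.
\begin{itemize}
\item The martingale is in the spirit of the martingale approximation in \cite{BL} and of Eldan's stochastic localization \cite{El}. Completing a martingale to a Gaussian vector is an idea of Maurey, used for log-concave measures by Eldan and Lehec \cite{EL}.
\item Cubes in coordinate projections of nearly full dimension were found, under hypotheses of large measure or volume, by Szarek and Talagrand \cite{ST} and Vershynin \cite{V}.
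\item Densities of small Fisher information or variation on convex bodies have recently been used in discrepancy theory \cite{SV,GFL}.
\end{itemize}
The sources of the two counterexamples are noted where they are constructed.

\section{Proof of Proposition \ref{p:main}}

Let $\mu$ be the law of $X$, and write $P_E$ for the orthogonal projection onto a subspace $E$. We will split $\mu$ repeatedly, each time moving the barycenter in a direction orthogonal to all earlier ones. We begin with a moment bound for the measures that arise.

\begin{lemma}\label{l:mom}
Let $\nu\le2^k\mu$ be a probability measure with barycenter $a$, where $k\ge0$, and let $\dim E=j\ge1$. Then $(\int|P_Ex|^4d\nu)^{1/2}\le8L^2(j+k)$. Consequently
\[
\int|P_E(x-a)|^2d\nu\le8L^2(j+k),\qquad\Big(\int|P_E(x-a)|^4d\nu\Big)^{1/2}\le32L^2(j+k).
\]
\end{lemma}

\begin{proof}
Put $Y=|P_Ex|^2/(4L^2)$. For a standard Gaussian vector $g$,
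\[
\int e^Yd\mu=\E\int e^{\ip x{P_Eg}/(\sqrt2L)}d\mu\le\E e^{|P_Eg|^2/4}=2^{j/2}.
\]
Hence $\nu(Y>q+s)\le e^{-s}$ with $q=(k+j/2)\log2$. This gives $\|Y\|_{L^2(\nu)}\le q+\sqrt2\le2(j+k)$. Centering does not increase the $L^2$ norm and at most doubles the $L^4$ norm.
\end{proof}

The next lemma performs one split.

\begin{lemma}\label{l:split}
There are an integer $D\ge1$ and a number $0<b\le1/(8L^2)$, depending only on $L$, with the following property. Let $k\ge1$ and let $\nu\le2^k\mu$ be a probability measure with barycenter $a$. Let $U,E$ be subspaces with $\dim U\le k$ and $\dim E=d=Dk$, and assume that
\begin{equation}\label{e:var}
\int|P_E(x-a)|^2d\nu\ge d/2 .
\end{equation}
Then there are a function $h$ with $|h|\le1$ and a unit vector $v\perp U$ such that
\[
\int h\,d\nu=0,\qquad\int h(x)\,x\,d\nu=bv,\qquad|P_Ev|\ge b/(4L).
\]
\end{lemma}

\begin{proof}
Let $T$ be spanned by eigenvectors for the $k$ largest eigenvalues of the covariance of $\nu$. By Lemma \ref{l:mom} these eigenvalues sum to at most $16L^2k$, so every other eigenvalue is at most $16L^2$. The seminorm $p(\theta)=\int|\ip{x-a}\theta|\,d\nu$ therefore satisfies $p(\theta)\le4L|\theta|$ on $T^\perp$.

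Set $E'=E\cap T^\perp$ and $Y=|P_{E'}(x-a)|$. The codimension of $E'$ in $E$ is at most $k$. If $D\ge64L^2$, then \eqref{e:var} and Lemma \ref{l:mom} give $\int Y^2d\nu\ge d/4$ and $(\int Y^4d\nu)^{1/2}\le64L^2d$. By H\"older's inequality, $\int Yd\nu\ge\sqrt d/(512L^2)$. For a standard Gaussian vector $\theta$ in $E'$ we obtain
\[
s:=\E p(\theta)=\sqrt{2/\pi}\int Yd\nu\ge b_1\sqrt d,\qquad b_1=10^{-3}L^{-2}.
\]

Let $V=U+T$. The set $\{w\in V:p(w)\le8s\}$ has an $s/4$-net for $p$ with at most $65^{2k}$ points. For fixed $w$, the function $\theta\mapsto p(\theta-w)$ is $4L$-Lipschitz on $E'$. Its mean is at least $s$, by convexity and symmetry. Gaussian concentration gives
\[
\mathbb P\big(p(\theta-w)\le s/2\big)\le\exp\big(-b_1^2Dk/(128L^2)\big).
\]
Choose $D$ so large that the sum of these probabilities over the net is less than $1/2$. The events $p(\theta)>4s$ and $|\theta|>2\sqrt d$ each have probability at most $1/4$. So there is $\theta\in E'$ avoiding all of these events. It satisfies $p(\theta-w)\ge s/4$ for every $w\in V$: use the net if $p(w)\le8s$, and the triangle inequality otherwise.

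By the Hahn--Banach theorem in $L^1(\nu)$, there is $h_0$ with $|h_0|\le1$ such that $\int h_0\ip{x-a}w\,d\nu=0$ for $w\in V$ and $\int h_0\ip{x-a}\theta\,d\nu\ge s/4$. Put $h_1=(h_0-\int h_0d\nu)/2$ and
\[
z=\int h_1x\,d\nu=\tfrac12\int h_0(x-a)\,d\nu .
\]
Then $z\perp V$ and $|P_Ez|\ge\ip z\theta/|\theta|\ge b_1/16=:b$. Since $z\perp T$, we also have $|z|^2\le p(z)\le4L|z|$. Take $v=z/|z|$ and $h=bh_1/|z|$.
\end{proof}

We now prove Proposition \ref{p:main}. Call a pair $(M,Q)$ \emph{admissible} if it has all the stated properties except possibly (iii). Finite mixtures of admissible pairs are admissible, so their matrices $\E Q$ form a convex set. It suffices to find, for each positive semidefinite $W$, an admissible pair with
\begin{equation}\label{e:W}
\tr(W\,\E Q)\ge2c_0\tr W .
\end{equation}
Indeed, if (iii) always failed, we could separate this convex set from the open convex set of matrices greater than $c_0I$. This would give a nonzero $W\ge0$ with $\tr(W\,\E Q)\le c_0\tr W$ for all admissible pairs.

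Run a Brownian motion from $0$ until it leaves $(-1,1)$ or until time $1$, whichever comes first. Let $\tau$ be this time and $\beta$ the final position. Then $|\beta|\le1$, and optional stopping gives
\begin{equation}\label{e:bm}
\E\beta=0,\qquad\E\beta^2=\E\tau=:\tau_0>0,\qquad\E e^{is\beta+s^2\tau/2}=1\quad(s\in\R).
\end{equation}
Let $(\beta_k,\tau_k)$ be independent copies of $(\beta,\tau)$.

Let $W$ have eigenvalues $w_1\ge\dots\ge w_N\ge0$ and orthonormal eigenvectors $e_1,\dots,e_N$. For $1\le k\le N/D$ let $E_k$ be the span of $e_1,\dots,e_{Dk}$. Start with $\nu_0=\mu$. Suppose that we have constructed a probability measure $\nu_{k-1}\le2^{k-1}\mu$ with barycenter $a_{k-1}$, and vectors $v_1,\dots,v_{k-1}$. If \eqref{e:var} holds for $\nu_{k-1}$ and $E_k$, obtain $h_k,v_k$ from Lemma \ref{l:split}, with $U$ the span of the earlier vectors. Otherwise put $h_k=0$ and $v_k=0$. The conclusions of the lemma are Borel conditions, so the Jankov--von Neumann selection theorem lets us choose $h_k,v_k$ measurably in $\beta_1,\dots,\beta_{k-1}$. Define
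\[
\nu_k=(1+\beta_kh_k)\nu_{k-1},\qquad\text{so that}\qquad a_k=a_{k-1}+b\beta_kv_k,\quad\E\nu_k=\mu .
\]
After the last step set
\[
M=b\sum_k\beta_kv_k,\qquad Q=b^2\sum_k\tau_kv_kv_k^T .
\]
The nonzero $v_k$ are orthonormal, so $0\le Q\le I$. Since $M$ is the barycenter of the last measure, (i) follows from Jensen's inequality. Property (ii) follows from \eqref{e:bm} by successive conditioning.

We claim that $v_k\ne0$ with probability at least $1/(64L^2)$. Orthogonality of the $v_j$ and of the martingale increments gives $\E a_{k-1}a_{k-1}^T\le b^2I\le I/4$. With $d=Dk$, it follows that
\[
\E\int|P_{E_k}(x-a_{k-1})|^2d\nu_{k-1}=d-\E|P_{E_k}a_{k-1}|^2\ge3d/4 .
\]
The inner integral is always at most $16L^2d$, by Lemma \ref{l:mom}, and the claim follows. Since $\ip{Wv_k}{v_k}\ge w_{Dk}|P_{E_k}v_k|^2$, this pair satisfies
\[
\tr(W\,\E Q)\gtrsim_L\sum_{1\le k\le N/D}w_{Dk}.
\]

A second pair accounts for $w_1$. Lemma \ref{l:mom} and H\"older's inequality give $\E|\ip X\theta|\ge|\theta|/(8L^2)\ge b|\theta|$. By Hahn--Banach there is $h$ with $|h|\le1$ and $\int hx\,d\mu=be_1$. Replacing $h$ by its odd part, we may assume $\int h\,d\mu=0$. A single step with this $h$ gives an admissible pair with $\tr(W\,\E Q)=b^2\tau_0w_1$.

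Finally, $\tr W\le Dw_1+D\sum_kw_{Dk}$. So one of the two pairs satisfies \eqref{e:W} with $c_0=c_0(L)$. \qed

\section{$\psi_2$ averages: Theorem \ref{t:ave}}

Let $(M_j,Q_j)$, $1\le j\le\ell$, be independent copies of the pair in Proposition \ref{p:main}, and put
\[
S=\ell^{-1/2}\sum_jM_j\in\sqrt\ell\,\K,\qquad\bar Q=\ell^{-1}\sum_jQ_j .
\]
Let $g$ be an independent standard Gaussian vector in $\R^N$. By (ii), the vector
\begin{equation}\label{e:G}
G=S+(I-\bar Q)^{1/2}g
\end{equation}
has characteristic function $e^{-|u|^2/2}$. It is therefore a standard Gaussian vector too.

\begin{lemma}\label{l:comp}
Let $P$ be the spectral projection of $\bar Q$ for the interval $[0,c_0/4)$. Then $\E\tr P\le Ne^{-c_0\ell/4}$, and for every seminorm on $\R^N$,
\[
\E\|g\|\le\frac8{c_0}\big(\E\|S\|+\E\|Pg\|\big).
\]
\end{lemma}

\begin{proof}
Since $0\le Q\le I$, we have $\E e^{-Q}\le I-(1-e^{-1})\E Q\le e^{-c_0/2}I$. Applying the Golden--Thompson inequality $\ell$ times, as in \cite{AW}, gives
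\[
\E\tr P\le e^{c_0\ell/4}\,\E\tr e^{-\sum Q_j}\le Ne^{-c_0\ell/4}.
\]
Next, $I-\bar Q\le(1-c_0/4)I+P$. The expected seminorm of a centered Gaussian vector increases with its covariance. Conditioning on the pairs in \eqref{e:G}, we get
\[
\E\|g\|=\E\|G\|\le\E\|S\|+\sqrt{1-c_0/4}\;\E\|g\|+\E\|Pg\|.
\]
The lemma follows because $1-\sqrt{1-c_0/4}\ge c_0/8$.
\end{proof}

To prove the inequality in Theorem \ref{t:ave}, choose $\ell\lesssim_C\log n$ with $Ne^{-c_0\ell/4}\le c_0/16$. Then
\[
\E\|Pg\|\le\mathbb P(P\neq0)\,\E\|g\|\le\frac{c_0}{16}\E\|g\|,
\]
and Lemma \ref{l:comp} gives
\[
\E\|g\|\le\frac{16}{c_0}\E\|S\|\le\frac{16}{c_0}\sqrt\ell\;\E\|X\| .
\]
Apply this to the seminorm $\lambda\mapsto\|\sum\lambda_jx_j\|$ on $\C^n$. We have $\E\|X\|=\sqrt2\,\E\|\sum\phi_jx_j\|$, and $\E\|g\|\ge\E\|\sum g_jx_j\|$ by Jensen's inequality. This proves the inequality. Optimality is shown in Section \ref{s:tree}.

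\section{Two Sidon subsystems: Theorem \ref{t:two}}

Let $\F\subseteq\{\pm1,\pm3\}^N$, $H\subseteq[N]$ and $t\in\{-2,0,2\}^H$. We say that $\F$ \emph{shatters} $(H,t)$ if for each $\sigma\in\{\pm1\}^H$ some $\xi\in\F$ satisfies $\sigma_i(\xi_i-t_i)\ge1$ for all $i\in H$. We need a multivalued form of Pajor's lemma \cite{Pa}; compare \cite{HL,V}.

\begin{lemma}\label{l:pajor}
The set $\F$ shatters at least $|\F|$ pairs $(H,t)$.
\end{lemma}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. Divide $\F$ into four slices according to the last coordinate. Suppose that a pair $(H,t)$ with $H\subseteq[N-1]$ is shattered by exactly $j\ge1$ slices, with last coordinates $s_1<\dots<s_j$. Then $\F$ shatters $(H,t)$. It also shatters the $j-1$ extensions to $H\cup\{N\}$ with $t_N=s_1+1,\dots,s_{j-1}+1$. Summing over $(H,t)$ completes the induction.
\end{proof}

Fix a large $\ell$, put $\theta=e^{-c_0\ell/8}$, and consider the seminorm
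\[
\|x\|=\inf\Big\{\frac s{\sqrt\ell}+\frac{|x-y|}{\theta\sqrt N}:\ s\ge0,\ y\in s\K\Big\}.
\]
In Lemma \ref{l:comp} we have $\|S\|\le1$ and $\E\|Pg\|\le1$, so $\E\|g\|\le16/c_0$. If $\xi$ is uniform on $\{\pm1,\pm3\}^N$, the contraction principle gives $\E\|\xi\|\le3\sqrt{\pi/2}\,\E\|g\|\le64/c_0$. Put $R=256/c_0$. For at least $3/4$ of all $\xi$ there is then a point
\[
y(\xi)\in R\sqrt\ell\,\K\qquad\text{with}\qquad|\xi-y(\xi)|\le R\theta\sqrt N .
\]

Let $\Delta(\xi)$ be the set of $j\in[n]$ having a real coordinate in which $\xi$ and $y(\xi)$ differ by more than $1/2$. Then $|\Delta(\xi)|\le\alpha n$, where $\alpha=8R^2\theta^2$. We take $\ell$ large enough that $\alpha\le1$. At most $(e/\alpha)^{\alpha n}$ subsets of $[n]$ have size at most $\alpha n$. Hence $\Delta(\xi)$ equals a fixed set $\Delta$ on a set $\F$ of density
\[
\rho\ge\tfrac34(\alpha/e)^{\alpha n}.
\]
If $\alpha n<1$, then $\Delta=\emptyset$ and we may take $\rho\ge3/4$.

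Call $H$ shattered if $\F$ shatters $(H,t)$ for some $t$. Let $\mathcal A$ be the family of sets $A\subseteq[n]$ whose $2|A|$ real coordinates form a shattered set. For $A\in\mathcal A$, the points $y(\xi)$ show that the real coordinates of $A\setminus\Delta$ are $(R\sqrt\ell)^{-1}$-separated. By \eqref{e:sep},
\begin{equation}\label{e:sidA}
\Sid(A\setminus\Delta)\le2\sqrt2R\sqrt\ell\qquad(A\in\mathcal A).
\end{equation}

Lemma \ref{l:pajor} gives $\sum_{H\text{ shattered}}3^{|H|}\ge\rho4^N$. So a random set $H$, containing each coordinate independently with probability $3/4$, is shattered with probability at least $\rho$. It contains both coordinates of a given $j$ with probability $9/16>1/2$. Since $\mathcal A$ is closed under taking subsets, it follows that $|\mathcal A|\ge\rho2^n$.

If $\alpha n<1$, then $\rho>1/2$, so some set and its complement both belong to $\mathcal A$. In this case no index is omitted.

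If $\alpha n\ge1$, then $\log(1/\rho)\le2\alpha n\log(e/\alpha)$. By the bounded differences inequality, two subsets of $\{0,1\}^n$ of density at least $\rho$ are within Hamming distance $\sqrt{2n\log(1/\rho)}$ of each other. Apply this to $\mathcal A$ and the family of complements of its members. We find $A_1,A_2\in\mathcal A$ whose union omits at most $2n\sqrt{\alpha\log(e/\alpha)}$ indices. After removing $\Delta$ and making the two sets disjoint, the number of omitted indices is
\[
\lesssim\alpha^{1/4}n\lesssim_Ce^{-c_0\ell/16}n .
\]

In view of \eqref{e:sidA}, the choice $\ell=\lfloor K^2/(8R^2)\rfloor$ proves the first assertion for $K\ge K_0$. For the second, apply the first assertion $\lfloor m/2\rfloor$ times, each time to the indices still omitted. Nothing remains once $cK^2\lfloor m/2\rfloor>\log n$. \qed

\section{Subsystems of size $(1-\epsilon)n$: Theorem \ref{t:large}}

We first construct a density on $\K$ that changes little under coordinate translations. We then extract from it a large separated set of coordinates.

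\begin{lemma}\label{l:F}
There is a bounded measurable map $F:\R^N\to\K$ such that, for a standard Gaussian vector $g$,
\[
\E F(g)g^T=c_0I,\qquad\E\ip{F(g)}u^2\le|u|^2\quad(u\in\R^N).
\]
\end{lemma}

\begin{proof}
Differentiating (ii) twice at $u=0$ gives $\E MM^T=\E Q=:\Sigma$, and $c_0I\le\Sigma\le I$. The Gaussian vector $G$ in \eqref{e:G}, with $\ell=1$, satisfies $\E MG^T=\Sigma$. Let $R=c_0\Sigma^{-1}\le I$ and $\tilde g=RG+(I-R^2)^{1/2}g'$, where $g'$ is a further independent standard Gaussian vector. Then $\tilde g$ is standard Gaussian and $\E M\tilde g^T=c_0I$. Define $F(\tilde g)=\E[M\mid\tilde g]$.
\end{proof}

Write $J(p)=\int_{p>0}|\nabla p|^2/p$ for the Fisher information of a density $p$.

\begin{lemma}\label{l:fisher}
Let $\kappa=c_0^2/4$. There is a smooth probability density $p$ with compact support in $\K$ and $J(p)\le9N/\kappa^2$.
\end{lemma}

\begin{proof}
Let $\rho=c_0/4$ and $Y(x)=\E F(\rho x+\sqrt{1-\rho^2}\,g)$. This map takes values in $\K$ and is smooth with bounded derivatives. Expand $\ip Fu=\sum_kf_k$ into homogeneous Hermite components. Then $f_1(x)=c_0\ip xu$ and $\ip Yu=\sum_k\rho^kf_k$. Hence
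\[
\nabla\ip Yu(x)=\kappa\big(u+T(x)u\big)
\]
for a matrix $T(x)$ satisfying
\begin{equation}\label{e:T}
\E|T(g)u|^2=\kappa^{-2}\sum_{k\ge2}k\rho^{2k}\,\E f_k(g)^2\le\frac{2\rho^4}{\kappa^2}|u|^2=\frac{|u|^2}8 .
\end{equation}

Suppose that $Z$ is independent of $g$ and has a smooth density $p$ with compact support in $\K$ and $J(p)<\infty$. Put $s=-(\nabla p/p)(Z)$ and $Z'=Z+Y(g)$. For a test function $f$, integrate by parts first in $g$ and then in $Z$:
\[
\kappa^{-1}\E f(Z')g=\E\nabla f(Z')+\E T(g)\nabla f(Z')=\E\nabla f(Z')+\E f(Z')T(g)s .
\]
The density $p'$ of $Z'$ is smooth and compactly supported, and this identity says that
\[
-(\nabla p'/p')(Z')=\E\big[g/\kappa-T(g)s\mid Z'\big].
\]
Since $s$ has mean zero and is independent of $g$, \eqref{e:T} gives $J(p')\le N/\kappa^2+J(p)/8$. The vector $Z'/2$ again takes values in $\K$, and its Fisher information is at most
\[
4N/\kappa^2+J(p)/2 .
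\]
Start from a density that is the square of a smooth function supported in the unit ball, and iterate. The lemma holds after finitely many steps.
\end{proof}

We use the following theorem of Haussler, Littlestone and Warmuth \cite{HLW}. If a nonempty subset $\F$ of a finite cube $\{0,1\}^\Lambda$ contains at least $d|\F|$ edges of the cube, then there is $\Lambda'\subseteq\Lambda$ with $|\Lambda'|\ge d$ such that $\F$ projects onto $\{0,1\}^{\Lambda'}$.

Take $p$ from Lemma \ref{l:fisher}, let $e_i$ be the standard basis, and put $t=\epsilon\kappa/3$. By the Cauchy--Schwarz inequality, $\sum_i\|\partial_ip\|_{L^1}\le\sqrt{NJ(p)}\le3N/\kappa$. Therefore
\begin{equation}\label{e:overlap}
\sum_{i=1}^N\int\min\big(p(x),p(x+te_i)\big)\,dx\ge N-\frac t2\cdot\frac{3N}\kappa=N-\epsilon n .
\end{equation}
For $y\in[0,t)^N$ and $s>0$, consider the finite set
\[
\F_{y,s}=\{z\in\mathbb Z^N:p(y+tz)>s\}.
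\]
The integral of $|\F_{y,s}|$ with respect to $dy\,ds$ is $1$. The integral of the number of pairs $\{z,z+e_i\}$ in $\F_{y,s}$ is the left side of \eqref{e:overlap}. So some nonempty $\F=\F_{y,s}$ contains at least $(N-\epsilon n)|\F|$ such pairs.

Embed $\F$ in a finite cube by $z\mapsto(1_{z_i>k})_{i,k}$, with $k$ in a sufficiently long interval of integers. The pairs become edges of the cube. The quoted theorem gives at least $N-\epsilon n$ coordinates $(i,k)$ on which all patterns occur. No two of these have the same $i$, since for $k<k'$ one cannot have $k'<z_i\le k$. As $y+t\F\subseteq\K$, the indices $i$ form a $t$-separated set.

Let $A$ consist of those $j\in[n]$ with both real coordinates in this set. Then $|A|\ge(1-\epsilon)n$, and \eqref{e:sep} gives
\[
\Sid(A)\le\frac{6\sqrt2}{\kappa\epsilon}.
\]
Together with $\Sid(A)\le\sqrt n$, this proves the upper bound in Theorem \ref{t:large}.

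\section{A counterexample: Theorem \ref{t:tree} and optimality}\label{s:tree}

The example of Pisier and Maurey in \cite{P2} stops one sum of signs when it becomes large. We stop many sums at once, arranged along a tree. The combinatorial scheme is a standard one from on-line coloring; a related tree hypergraph appears in \cite{PTT}.

Fix $m,k\ge1$. Let $V$ be the set of words over $[m]$, including the empty word, in which every letter occurs at most $k-1$ times. Then $|V|=k$ if $m=1$, and $|V|\le m^{mk}$ if $m\ge2$. For a word $w$ and a letter $c$, let $C(w,c)$ be the set of words $v$ such that $vc$ is a prefix of $w$. We call $C(w,c)$ an \emph{edge} if it is a subset of $V$ of size $k$.

Every coloring $\chi:V\to[m]$ has a monochromatic edge. To see this, start with the empty word and repeatedly replace $w$ by $w\chi(w)$. When the word first leaves $V$, some letter $c$ occurs $k$ times. Then $C(w,c)$ is an edge, and all its elements have color $c$.

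Let $(r_w)_{w\in V}$ be independent signs and $t=\sqrt{2k\log(4m)}$. By induction on the length of $w$, define
\[
f_w=\begin{cases}r_w&\text{if }\big|\sum_{v\in C(w,c)}f_v\big|<t\text{ for every }c\in[m],\\[2pt]0&\text{otherwise.}\end{cases}
\]
In any ordering by increasing length, the $f_w$ are martingale differences bounded by $1$. Each of the $m$ sums has fewer than $k$ terms, so Azuma's inequality gives
\[
\mathbb P(f_w=0)\le2me^{-t^2/(2k)}=1/2 .
\]
Thus $\phi_w=f_w/\|f_w\|_{L^2}$ is an OS bounded by $\sqrt2$. By Azuma's inequality again, it is $\psi_2(C)$ with an absolute constant.

If $v_1,\dots,v_k$ is an edge $C(w,c)$ listed by increasing length, then $C(v_j,c)=\{v_1,\dots,v_{j-1}\}$. So the partial sums of $f_{v_1},\dots,f_{v_k}$ stop changing once their absolute value reaches $t$. For every edge $e$ we conclude that
\begin{equation}\label{e:edge}
\Big\|\sum_{v\in e}f_v\Big\|_{L^\infty}\le t+1\le2t,\qquad\Sid(e)\ge\frac{k/\sqrt2}{2t}=\frac14\sqrt{\frac k{\log(4m)}} .
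\end{equation}

\begin{proof}[Proof of Theorem \ref{t:tree}]
Take $k=\lfloor\log n/(m\log m)\rfloor$. If $k=0$, the bound is trivial for any system bounded by $\sqrt2$. Otherwise $|V|\le n$, and we add independent signs to obtain $n$ functions. In any partition into $m$ parts, some part contains an edge, so \eqref{e:edge} applies.

For the infinite sequence, concatenate independent systems with $k=m$, for $m=2,3,\dots$. Given a finite partition, one of its parts contains an edge of the $m$-th system for infinitely many $m$. That part is not Sidon.
\end{proof}

The same example proves the remaining optimality claims.

\medskip\noindent\emph{Theorem \ref{t:large}.}
Take $m=1$ and $k=n$, which is Pisier's example. If $|A|\ge(1-\epsilon)n$, then $\|\sum_{v\in A}f_v\|_{L^\infty}\le2t+\epsilon n$. Hence $\Sid(A)\gtrsim n/(\sqrt n+\epsilon n)\gtrsim\min(\epsilon^{-1},\sqrt n)$.

\medskip\noindent\emph{Theorem \ref{t:two}.}
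Take $m=2$ and $k\asymp K^2$, so that the lower bound in \eqref{e:edge} exceeds $K$. Form a system of size $n$ containing $\lfloor n/4^k\rfloor$ independent copies of the example. Two subsystems with Sidon constant at most $K$ must omit an index from every copy.

\medskip\noindent\emph{Theorem \ref{t:ave}.}
Take $m=2$ and $k\asymp\log n$. In the space $\ell^\infty$ indexed by the edges, let $x_w(e)=\|f_w\|_{L^2}1_{w\in e}$. By \eqref{e:edge}, $\|\sum\phi_wx_w\|\le2t\lesssim\sqrt k$ everywhere. Every choice of signs has a monochromatic edge, so $\|\sum r_wx_w\|\ge k/\sqrt2$.

\medskip\noindent\emph{Problem \ref{pr}(c).}
The $f_w$ are unit vectors in $L^\infty$. For real $\lambda_w$ and independent signs $r_w'$, evaluate at the point $r_w=r_w'\operatorname{sign}\lambda_w$ to get
\[
\E\Big\|\sum r_w'\lambda_wf_w\Big\|_{L^\infty}\ge\sum|\lambda_w|\,\E r_wf_w\ge\frac12\sum|\lambda_w| .
\]
For complex scalars the constant $1/4$ follows. Yet every partition into $m$ parts has a part containing $k$ vectors whose sum has norm at most $2t$. This is $o(k)$ as $k\to\infty$.

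\section{Three-fold tensor systems are Sidon}

We prove Theorem \ref{t:tensor}(i). As in \cite{BL,P1}, we test against Riesz products. The additional observation is that the third variable can be placed inside the coefficients of the product.

Fix $a_1,\dots,a_n$ and put $\Lambda=\|\sum a_j\,\phi_j\otimes\phi_j\otimes\phi_j\|_{L^\infty}$. The essential range of $(\phi_1,\dots,\phi_n)$ is compact. For each $\omega\in\{\pm1\}^n$, we can therefore choose a unimodular multiple $(F_1(\omega),\dots,F_n(\omega))$ of a point of this range such that
\[
\sum\omega_j|a_j|F_j(\omega)=\Big\|\sum\omega_j|a_j|\phi_j\Big\|_{L^\infty}.
\]
Let $\hat F_j(S)$ denote the Walsh coefficients of $F_j$, and put $T_j=\hat F_j(\{j\})$. Averaging over $\omega$ gives $\sum|a_j||T_j|\ge\gamma\sum|a_j|$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:diag}
\sum|a_j||T_j|^2\ge\gamma^2\sum|a_j| .
\end{equation}
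Also $|\sum a_jF_j(\omega)F_j(\omega')\phi_j(y)|\le\Lambda$ for all $\omega,\omega'$ and almost every $y$.

Choose unimodular $z_j$ with $z_ja_jT_j^2\ge0$, and write $z_j\overline{\phi_j}=u_j+iv_j$ with $u_j,v_j$ real. For $0<\delta\le1/B$, define
\[
\mathcal R(\omega,\omega',y)=\Big(\prod_l\big(1+\delta\omega_l\omega_l'u_l(y)\big)-1\Big)+i\Big(\prod_l\big(1+\delta\omega_l\omega_l'v_l(y)\big)-1\Big).
\]
Both products are nonnegative and have mean $1$, so $\|\mathcal R\|_{L^1}\le4$. Expanding them gives
\[
\E\big[\mathcal R\,F_j(\omega)F_j(\omega')\phi_j(y)\big]=\sum_{S\ne\emptyset}\delta^{|S|}\hat F_j(S)^2\;\E\Big[\Big(\prod_{l\in S}u_l+i\prod_{l\in S}v_l\Big)\phi_j\Big].
\]
By orthonormality, the terms with $|S|=1$ sum to $\delta z_jT_j^2$. Since $\sum_S|\hat F_j(S)|^2\le B^2$ and $\|\phi_j\|_{L^1}\le1$, the other terms contribute at most $2\delta^2B^4$ in absolute value. Multiply by $a_j$, sum, and use \eqref{e:diag}:
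\[
4\Lambda\ge(\delta\gamma^2-2\delta^2B^4)\sum|a_j| .
\]
The choice $\delta=\gamma^2/(4B^4)$ is allowed, because $\gamma\le B$ and $B\ge1$. It gives $\sum|a_j|\le32(B/\gamma)^4\Lambda$. \qed

\section{Two-fold tensor systems need not be Sidon}

We prove Theorem \ref{t:tensor}(ii). The main step is a nonlinear map that almost preserves inner products and is bounded on $L^\infty$. It changes the sign of every character, but it fixes functions whose Fourier coefficients are all small. It does this by rotating slowly from one scale to the next, like John's logarithmic spiral \cite{J}. The scales are chosen as in Green's arithmetic regularity lemma \cite{Gr}.

Fix an integer $J\ge2$, and define $\eta_1=1$ and $\eta_{j+1}=J^{-2}2^{-1/\eta_j^2}$. Let $G=\mathbb F_2^q$ with normalized counting measure, where $q$ is even and sufficiently large in terms of $J$. Put $n=2^q$.

For $u:G\to\C$ with $\|u\|_2\le1$, let $\Gamma_j(u)$ be the group generated by the characters $\chi$ with $|\hat u(\chi)|\ge\eta_j$. If there are no such characters, put $\Gamma_j(u)=\emptyset$. These sets increase with $j$, and $|\Gamma_j(u)|\le2^{1/\eta_j^2}$ by Parseval's identity. Define
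\[
k_u(\chi)=\#\{1\le j\le J:\chi\in\Gamma_j(u)\},\qquad T^\pm u=\sum_\chi e^{\pm i\pi k_u(\chi)/J}\hat u(\chi)\chi,\qquad T=T^+.
\]

\begin{lemma}\label{l:rot}
If $\|u\|_2,\|v\|_2\le1$, then $\|T^\pm u\|_2=\|u\|_2$, $TT^-u=u$, and
\[
\|T^\pm u\|_\infty\le(1+\pi)\|u\|_\infty,\qquad|\ip{Tu}{Tv}-\ip uv|\le8/J .
\]
\end{lemma}

\begin{proof}
The maps $T^\pm$ preserve each $|\hat u(\chi)|$, and hence the sets $\Gamma_j(u)$. This gives the first two claims.

The Fourier projection $\Pi_j$ onto $\Gamma_j(u)$ is either zero or a conditional expectation. The bound in $L^\infty$ follows from the identity
\[
T^\pm u=u+\sum_{j=1}^J\big(e^{\pm i\pi j/J}-e^{\pm i\pi(j-1)/J}\big)\Pi_{J-j+1}u .
\]

The difference of the inner products is at most
\[
\sum_\chi|\hat u(\chi)||\hat v(\chi)|\,\big|e^{i\pi(k_u(\chi)-k_v(\chi))/J}-1\big| .
\]
Characters with $|k_u-k_v|\le1$ contribute at most $\pi/J$. If $k_u(\chi)\ge k_v(\chi)+2$, then $\chi\in\Gamma_j(u)\setminus\Gamma_{j+1}(v)$ for some $j<J$, and so $|\hat v(\chi)|<\eta_{j+1}$. These characters contribute at most $2\sum_{j<J}2^{1/\eta_j^2}\eta_{j+1}\le2/J$. The remaining case is symmetric.
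\end{proof}

Put $\Phi(u)=(u,Tu)\in\C^G\times\C^G=\R^{4n}$, and consider the bilinear form
\[
\mathcal B(x,x')=\sum_{l\le2n}x_lx_l'-\sum_{l>2n}x_lx_l' .
\]
Lemma \ref{l:rot} gives $|\mathcal B(\Phi(u),\Phi(v))|\le8n/J$, and we have $|\Phi(u)|\le\sqrt{2n}$. For large $q$, the bound $|\mathcal B|\le8n/J$ therefore persists when either argument, or both, is replaced by a point of the Euclidean unit ball.

We define three symmetric, finitely supported probability measures on these points.
\begin{itemize}
\item Let $b(x)=(-1)^{x_1x_2+\dots+x_{q-1}x_q}$, so that $|\hat b|\equiv n^{-1/2}<\eta_J$. For a character $\chi$ and $\zeta\in\{\pm1,\pm i\}$, we have $T(\zeta\chi)=-\zeta\chi$ and $T(\zeta\chi b)=\zeta\chi b$. Choose $\zeta$ and $\chi$ uniformly, and let $\mu_0$ be the equal mixture of the laws of $\Phi(\zeta\chi)$ and $\Phi(\zeta\chi b)$. The correlations between the two halves cancel, so $\mu_0$ has covariance $I/2$.
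\item Let $\mu_1$ be uniform on the points $\Phi(u)$ and $\Phi(T^-u)=(T^-u,u)$, where $u$ ranges over all functions with values in $\{(\pm1\pm i)/\sqrt2\}$. Denote its covariance by $\Xi$, and choose $0<s\le1$ with $s\Xi\le I/(4n)$.
\item The matrix $I/(4n)-s\Xi$ is positive semidefinite and has trace at most $1$. It is therefore the covariance of a symmetric measure $\mu_2$ carried by $0$ and finitely many unit eigenvectors.
\end{itemize}

The measure $(\mu_0+s\mu_1+\mu_2)/(2+s)$ has covariance $\sigma^2I$ with $1/6\le\sigma^2\le1/2$. With respect to it, the functions $\phi_l(x)=x_l/\sigma$ form a real OS of mean zero, bounded by $(1+\pi)\sqrt6<11$.

Each half of this system takes every sign pattern with positive probability, at amplitude $1/(\sigma\sqrt2)\ge1$. On the other hand,
\[
\Big\|\sum_{l\le2n}\phi_l\otimes\phi_l-\sum_{l>2n}\phi_l\otimes\phi_l\Big\|_{L^\infty}\le\frac{48n}J .
\]
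So the two-fold tensor has Sidon constant at least $J/12$.

Now take independent copies of these systems for $J=2,3,\dots$. Their union is an OS whose two-fold tensor is not Sidon. By independence, the union of all first halves satisfies the Sidon inequality with constant $1$ for real coefficients, and hence with constant $2$ for complex ones. The same holds for the second halves. Finally, a union of two Sidon systems is Rademacher-Sidon, since by Jensen's inequality a Rademacher average dominates the average over either part. \qed

\section{Some related problems}

Our estimates are sharp in $n$, $\epsilon$ and $K$ when the number of parts is fixed. We have not optimized the dependence on $C$, and we leave the following two questions open.

\begin{problem}
When $m$ grows with $n$, the bounds in Theorems \ref{t:two} and \ref{t:tree} differ by a factor $\log m$. What is the correct order?
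\end{problem}

\begin{problem}
For a union of two mutually orthogonal, uniformly bounded orthonormal Sidon systems of size $n$, how fast can the Sidon constant of the two-fold tensor grow? Our construction gives only the order of an inverse tower function.
\end{problem}

\end{document}
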